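\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\infred}{\to^\infty}
\newcommand{\To}{\Rightarrow}
\newcommand{\Tb}{\mathbb{T}^\infty}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\val}[1]{\llbracket#1\rrbracket}
\newcommand{\lazy}[1]{\lVert#1\rVert}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\kR}{\kappa^{\mathbb{R}}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\Strm}{\mathrm{Strm}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\CoInd}{\mathrm{CoInd}}
\newcommand{\case}{\mathrm{case}}
\newcommand{\unf}{\mathrm{unf}}
\newcommand{\Let}[2]{\mathrm{let}\ #1 = #2\ \mathrm{in}\ }
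\newcommand{\fan}{\mathtt{fan}}
\newcommand{\gen}{\mathtt{gen}}
\newcommand{\code}{\mathtt{code}}
\newcommand{\sect}{\mathtt{sec}}
\newcommand{\ev}{\mathtt{ev}}
\newcommand{\Ys}{\mathsf{Y}}
\newcommand{\both}{\mathbin{\&}}

\title[The exact scope of the approximation theorem]{The exact scope of the approximation theorem for coinductive types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czajka interprets (co)inductive types by sets of infinitary terms and
proves an approximation theorem for strictly positive coinductive types:
a term that reduces to approximations of every finite size also reduces,
in the limit, to an element of the type. We extend this theorem beyond
strict positivity, to a class of \emph{compact} types which contains the
greatest solution of $A=(A\to\Bool)\to\Bool$.

For positive types without size annotations we prove that nothing more
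is possible. Once trivial components have been removed, the theorem
holds exactly for the strictly positive types and the compact types. Its
validity for a given type is therefore decidable. For the greatest
solution of $A=(A\to\Nat)\to\Nat$ we also determine how many
approximations are needed. The answer is~$\kR$, the closure ordinal of
positive induction over the reals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

A lazy data structure may be identified with the possibly infinite term
obtained by evaluating it completely. Czajka~\cite{Czajka2020} developed
this idea into a semantics for nested higher-order (co)inductive
types. A type~$\tau$ denotes a set~$\val{\tau}$ of finite and infinite
terms, and a coinductive type~$\nu$ denotes the limit of a decreasing,
ordinal-indexed sequence of approximations~$\val{\nu}^\varkappa$. His
main theorem says that strictly positive coinductive types have the
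\emph{approximation property}:
\begin{quote}
if $t\infred t_n\in\val{\nu}^n$ for every $n\in\Nbb$, then
$t\infred t_\infty$ for some $t_\infty\in\val{\nu}$.
\end{quote}
Here $\infred$ is infinitary reduction. The property allows one to prove
productivity by induction on natural numbers.

The semantics itself needs only monotonicity, so it makes sense for all
\emph{positive} types. A basic example is the type
\[
  \Cont(\sigma)=\CoInd(A)\{c((A\to\sigma)\to\sigma)\}
\]
of objects that consume their own continuations. We ask which positive
types have the approximation property.

Our first result enlarges the class covered by Czajka's theorem. We call
a type \emph{compact} if its recursive coinductive components occur at
positive positions and its recursive inductive components at negative
positions. Recursion variables may occur under any even number of
function domains. Theorem~\ref{thm_approx} establishes the approximation
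property for compact types as well as for strictly positive ones, and
thus for $\Cont(\Bool)$. It also has a stronger conclusion:
$t_\infty$ may be \emph{any} reduct of~$t$ whose constructor part is
fully evaluated, for instance a normal form.

Our second result is the converse for types without size
annotations. After the removal of trivial components, a type that is
neither strictly positive nor compact does not have the approximation
property (Theorem~\ref{thm_converse}), and there is a finite closed
counterexample. Consequently, the property is decidable for all positive
types without size annotations, with arbitrary nesting of least and
greatest fixpoints (Corollary~\ref{cor_decidable}).

Our third result measures the failure. For $\Cont(\Nat)$ one has to
check the approximations of all sizes below the closure ordinal~$\kR$ of
positive inductive definitions over the reals. These sizes suffice, and
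no smaller bound does (Theorem~\ref{thm_ordinal}). Thus replacing
$\Bool$ by $\Nat$ moves the bound from~$\omega$ to an ordinal
above~$\omega_1$.

For compact types the difficulty is to show that a function which is
total on~$\val{\nu}$ is already total on some~$\val{\nu}^n$. This calls
for a limit of a sequence of approximations, and the limit must be a
\emph{term}. The syntactic limit of a sequence of functions may diverge
everywhere, so it will not do. We construct a single program which
generates enough elements of the type from binary streams and whose
finite unfoldings generate the finite approximations. The limit can then
be taken among the streams.

\subsection{Related work}

The calculus, the semantics and the strictly positive case of
Theorem~\ref{thm_approx} are due to Czajka~\cite{Czajka2020}, which is
the closest earlier work. Abel~\cite{Abel2003} had shown closure
at~$\omega$ for strictly positive coinductive types in a model of
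strongly normalizing finite terms. In~\cite{Abel2008} he gives
sufficient conditions for the semi-continuity of sized types, and
looping programs that exploit its failure. Our Lemma~\ref{lem_limit} is
a lower semi-continuity result for function spaces, and it depends on
the presence of infinite terms. We know of no earlier necessary and
sufficient condition for closure at~$\omega$ in this setting.

The duality between compact and discrete types is well known. For simple
types it is developed by Escard\'o~\cite{Escardo2004,Escardo2008}. Riba
and Donadille~\cite{RibaDonadille2026} use the corresponding polarity
discipline in a logic over Scott domains, where least fixpoints define
open sets and greatest fixpoints define compact saturated
sets. Domain-theoretic compactness does not transfer directly to terms,
since sequential functionals need not form a complete partial
order~\cite{Normann2006}. We bridge this gap with a variant of the
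definable fan functional of Gandy and Berger~\cite{Berger1990};
see~\cite{Escardo2008} for its history.

Our context lemma follows Milner~\cite{Milner1977} and Mason and
Talcott~\cite{MasonTalcott1991}. Pairing elements with tests, as in
Section~\ref{sec_converse}, is familiar from ludics~\cite{Girard2001}.
Kristiansen and Normann~\cite{KristiansenNormann1997} study total
objects of types given by positive induction. The coding in
Section~\ref{sec_ordinal} is a recursive version of the idea, going back
to Kreisel, that each level of the continuous functionals over~$\Nbb$
expresses one more quantifier over the reals~\cite{Normann1981}. The
connection between inductive definitions and games is due to
Moschovakis~\cite{Moschovakis1974}.

\section{Infinitary rewriting}\label{sec_rewriting}

This section recalls the calculus of~\cite{Czajka2020} and equips it
with an observational preorder. The set~$\Tb$ consists of the finite and
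infinite terms
\[
  t ::= x \mid c \mid \lambda x.t \mid t\,t \mid
  \case(t;\{c_k\vec x\To t_k\mid k=1,\ldots,n\}),
\]
taken modulo $\alpha$-conversion. The constructors of a case expression
are distinct, and so are the variables of a pattern. The rules are
\[
  (\lambda x.t)\,u\to t[u/x],\qquad
  \case(c_k\vec u;\{c_l\vec x\To t_l\})\to t_k[\vec u/\vec x],
\]
where $\vec u$ has the length of the $k$th pattern. A sequence of terms
\emph{converges} to~$t$ if, for each depth, almost all its members agree
with~$t$ up to that depth. We write $t\infred t'$, and call $t'$ a
\emph{reduct} of~$t$, if there is a strongly convergent reduction
from~$t$ to~$t'$. Such a reduction may be taken to be finite, or of
length~$\omega$ with the depths of its steps tending to infinity.

We use two facts from~\cite[Section~2]{Czajka2020}; the second rests
on~\cite{KetemaSimonsen2009}. First, $\infred$ is transitive. Second,
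any two reducts of a term have reducts that differ only in root-active
subterms. A constructor~$c$ is a normal form and is not root-active, so
these facts give:
\begin{equation}\label{eq_confluence}
  \text{if } t\infred t', \text{ then } t\to^* c \text{ iff } t'\to^* c.
\end{equation}
We put $\bot=(\lambda x.xx)(\lambda x.xx)$, write $\Ys$ for Turing's
fixpoint combinator, and write $t^n u$ for $t(t(\ldots(t\,u)))$ with $n$
copies of~$t$.

\begin{defi}
\emph{Evaluation contexts} are given inductively by
$E::=[\,]\mid E\,t\mid\case(E;\{\ldots\})$. A \emph{weak head
step}~$\to_w$ contracts a redex in an evaluation context. It is
deterministic. We write $t\Downarrow c\vec u$ if $t\to_w^*c\vec u$. A
term \emph{halts} if it weak head reduces to the constructor~$0$. We
write $t\sqsubseteq t'$ if $E[t']$ halts whenever $E[t]$ does, and
$\simeq$ for the induced equivalence.
\end{defi}

\begin{lem}\label{lem_halt}
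The set of halting terms is open. If $t\infred t'$, then $t$ halts iff
$t'$ halts.
\end{lem}

\begin{proof}
Having a redex, or a weak head redex, at a given position is an open
condition. Contraction at that position is continuous, and $0$ is an
isolated point. Hence both halting and $t\to^*0$ are open conditions.

By~\eqref{eq_confluence} it remains to show that $t$ halts if
$t\to^*0$. Cutting $t$ at a large depth and putting a free variable at
the cuts gives a finite term $t_0\to^*0$. The rules form a left-normal
orthogonal combinatory reduction system, and in such a system
leftmost-outermost reduction finds every normal form of a finite
term~\cite{Klop1980}. The leftmost-outermost reduction from $t_0$ to~$0$
consists of weak head steps, because a finite term other than~$0$
without a weak head redex cannot reduce to~$0$. The same steps take $t$
to~$0$.
\end{proof}

\begin{lem}\label{lem_order}\leavevmode
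\begin{enumerate}
\item $\bot\sqsubseteq t$. If $t\infred t'$ then $t\simeq t'$.
\item If $t\sqsubseteq t'$ then $r[t/x]\sqsubseteq r[t'/x]$.
\item If $r[u/x]\sqsubseteq t\,u$ for every $u$, then
  $\lambda x.r\sqsubseteq t$.
\item $c\,u_1\ldots u_k\sqsubseteq t$ iff $t\Downarrow c\,u_1'\ldots u_k'$
  for some terms $u_l'\sqsupseteq u_l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) No $E[\bot]$ halts. For the second part apply Lemma~\ref{lem_halt}
to $E[t]\infred E[t']$.

(2) Take $x$ fresh and absorb the evaluation context into~$r$. We show
by induction on~$n$, for all~$r$, that $r[t'/x]$ halts if $r[t/x]$ halts
in $n$ steps. If $r$ does not have the form $E[x]$, then either $r=0$,
or $r\to_w r_1$ and the inductive hypothesis applies to~$r_1$. If
$r=E[x]$, apply the case just treated to the term $E[t]$. It shows that
$E'[t]$ halts, where $E'=E[t'/x]$. Hence $E'[t']=r[t'/x]$ halts.

(3) If $E[\lambda x.r]$ halts, then $E=E'[[\,]\,u]$ and $E'[r[u/x]]$
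halts. Hence so does $E'[t\,u]=E[t]$.

(4) From left to right use the contexts $\case([\,];\{c\vec x\To0\})$
and $E[\case([\,];\{c\vec x\To x_l\})]$. The converse follows from (1)
and~(2).
\end{proof}

We shall use (1) and (2) without mention. Let $\ul k=S^k0$. A term~$t$
\emph{has value}~$k$ if $\ul k\sqsubseteq t$. By (4), a term has at most
one value. For a sequence of terms $r_0,r_1,\ldots$ we write
$\Let{k}{t}r_k$ for the infinite term
\[
  \case(t;\{0\To r_0,\ S x\To\case(x;\{0\To r_1,\ Sx\To\cdots\})\}).
\]
Unspecified branches are~$\bot$. This term is equivalent to~$r_k$ if $t$
has value~$k$, and to~$\bot$ if $t$ has no value. Taking $r_k=0$ and all
other branches~$\bot$ shows that having value~$k$ is an open
condition. We refer to this fact, and to the openness of halting, as
\emph{continuity}. Finally, $(h;u)$ abbreviates $\case(h;\{0\To u\})$.
It is equivalent to~$u$ if $h$ halts, and to~$\bot$ otherwise.

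\section{Types}\label{sec_types}

We now introduce positive types and the two classes that appear in the
main theorem. Size expressions are
$s::=\infty\mid0\mid i\mid s+1\mid\min(s,s)\mid\max(s,s)$, where $i$ is
a size variable.

\begin{defi}
\emph{Types}~$\tau,\sigma$ and \emph{(co)inductive types}~$\rho$ are the
finite expressions
\begin{align*}
  \tau&::=A\mid\top\mid\tau\to\tau\mid\forall i.\tau\mid\rho^s,\\
  \rho&::=\Ind(A)\{c_1(\vec\sigma_1),\ldots,c_m(\vec\sigma_m)\}
   \mid\CoInd(A)\{c_1(\vec\sigma_1),\ldots,c_m(\vec\sigma_m)\}.
\end{align*}
Here $m\ge1$, the constructors are distinct, and the members
$\sigma_k^l$ of~$\vec\sigma_k$ are the \emph{argument types}
of~$\rho$. The variable~$A$ is bound, and it must be \emph{positive}:
within an argument type, each of its occurrences lies in the domains of
an even number of arrows. We call $\rho$ \emph{recursive} if $A$ does
occur, and we write $\rho$ for~$\rho^\infty$.

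A type is \emph{closed} if it has no free type variables. It is
\emph{size-free} if it contains no~$\forall$ and no size other
than~$\infty$.
\end{defi}

Throughout, $\nu$ denotes a closed coinductive type, with its bound type
variables named apart.

\begin{defi}
The \emph{strictly positive} types are generated as follows. Closed
types and variables are strictly positive. If $\tau$ is strictly
positive and $\sigma$ is closed, then $\sigma\to\tau$ and
$\forall i.\tau$ are strictly positive. So is $\rho^s$, if all argument
types of~$\rho$ are. We call $\nu$ \emph{strict} if its argument types
are strictly positive.
\end{defi}

In~\cite{Czajka2020} definitions have names and parameters. Writing them
out and substituting the parameters turns every closed coinductive type
of that paper into a strict type. This preserves the interpretation, by
the substitution lemma in~\cite[Appendix~B]{Czajka2020}. The type~$\top$
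of all terms is available there as~$\nu^0$.

\begin{defi}
Let $\nu$ be size-free. The \emph{nodes} of~$\nu$ are the occurrences of
its subexpressions, with each occurrence of a variable identified with
the (co)inductive type that binds it. The \emph{root} is $\nu$
itself. A (co)inductive node has an \emph{edge} to each of its argument
types. An arrow has a \emph{left edge} to its domain and a \emph{right
edge} to its codomain. By positivity, the nodes have unique signs such
that the root is positive and exactly the left edges change the sign.

We call $\nu$ \emph{compact} if it is size-free, all its recursive
coinductive nodes are positive, and all its recursive inductive nodes
are negative.
\end{defi}

\begin{exa}
Let $\Bool=\Ind(A)\{\mathrm{true},\mathrm{false}\}$ and
$\Nat=\Ind(A)\{0,S(A)\}$. The type
$\Strm=\CoInd(A)\{\mathrm{cons}(\Nat,A)\}$ is strict but not compact.
The types
\[
  \Cont(\Bool)\qquad\text{and}\qquad
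  \CoInd(A)\{c(\Bool,\ (A\to\Nat)\to A)\}
\]
are compact but not strict. The type $\Cont(\Nat)$ is neither.
\end{exa}

\section{Rewriting semantics}\label{sec_semantics}

Here we state Czajka's semantics for positive types and reduce the
approximation property to a statement about fixpoint iteration.

Let $\infty$ be an ordinal above the cardinality of the powerset
of~$\Tb$. A size valuation~$v$ maps size variables to ordinals
$\varkappa\le\infty$. It extends to size expressions, with
$\infty+1=\infty$.

\begin{defi}\label{def_semantics}
Let $\xi$ map type variables to sets of terms. We put
$\val{A}_{\xi,v}=\xi(A)$, $\val{\top}_{\xi,v}=\Tb$ and
$\val{\rho^s}_{\xi,v}=\val{\rho}_{\xi,v}^{v(s)}$. Further:
\begin{itemize}
\item $t\in\val{\sigma\to\tau}_{\xi,v}$ if $t\,u$ has a reduct in
  $\val{\tau}_{\xi,v}$ for each $u\in\val{\sigma}_{\xi,v}$;
\item $t\in\val{\forall i.\tau}_{\xi,v}$ if $t$ has a reduct in
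  $\val{\tau}_{\xi,v[\varkappa/i]}$ for each $\varkappa\le\infty$;
\item $\val{\rho}_{\xi,v}^\varkappa$ is the $\varkappa$th iterate of
  \[
    \Phi_{\rho,\xi,v}(X)=\{c_k\vec u\mid
    u_l\in\val{\sigma_k^l}_{\xi[X/A],v}\text{ for all }l\}.
  \]
  For inductive~$\rho$ we start from~$\emptyset$ and take unions at
  limits. For coinductive~$\rho$ we start from~$\Tb$ and take
  intersections.
\end{itemize}
\end{defi}

We omit valuations that are fixed or irrelevant. It is easier to work
with a variant of the semantics that does not mention~$\infred$. An
\emph{upset} is a set of terms closed upwards under~$\sqsubseteq$. Let
$X\To Y=\{t\mid t\,u\in Y\text{ for all }u\in X\}$.

\begin{defi}
Let $\xi$ map type variables to upsets. The \emph{lazy interpretation}
$\lazy{\tau}_{\xi,v}$ is defined like $\val{\tau}_{\xi,v}$, except that
\[
  \lazy{\sigma\to\tau}_{\xi,v}=\lazy{\sigma}_{\xi,v}\To\lazy{\tau}_{\xi,v},
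  \qquad
  \lazy{\forall i.\tau}_{\xi,v}=
  \bigcap_{\varkappa\le\infty}\lazy{\tau}_{\xi,v[\varkappa/i]},
\]
and the sets $\lazy{\rho}^\varkappa_{\xi,v}$ are the iterates of
\[
  \Psi_{\rho,\xi,v}(X)=\{t\mid t\Downarrow c_k\vec u\text{ with }
  u_l\in\lazy{\sigma_k^l}_{\xi[X/A],v}\text{ for all }l\}.
\]
\end{defi}

Induction on types and Lemma~\ref{lem_order} show that these sets are
upsets. They are monotone in variables that occur only positively, and
antitone in those that occur only negatively. Hence
$\lazy{\rho}=\lazy{\rho}^\infty$ is the least or greatest fixpoint
of~$\Psi_\rho$.

\begin{defi}
The set~$\Fc$ of \emph{unfolded} terms is the largest set such that
$t\in\Fc$ and $t\Downarrow c\vec u$ imply that $t=c\vec u$ and all $u_l$
are in~$\Fc$. Define corecursively
$\unf(t)=c\,\unf(u_1)\ldots\unf(u_k)$ if $t\Downarrow c\,u_1\ldots u_k$,
and $\unf(t)=t$ if $t$ has no such evaluation.
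\end{defi}

Every normal form is unfolded. Evaluating level by level gives
$t\infred\unf(t)\in\Fc$.

\begin{lem}\label{lem_lazy}
The following are equivalent: $t\in\lazy{\nu}^\varkappa$; some reduct
of~$t$ is in $\val{\nu}^\varkappa$; every unfolded reduct of~$t$ is in
$\val{\nu}^\varkappa$.
\end{lem}

\begin{proof}
Say that a set $X$ \emph{represents} an upset~$X'$ if
$X'\cap\Fc\subseteq X\subseteq X'$. A term is equivalent to each of its
reducts and has an unfolded one. So if $X$ represents~$X'$, then
$t\in X'$ iff some reduct of~$t$ is in~$X$ iff every unfolded reduct
of~$t$ is in~$X$.

Suppose $\xi(A)$ represents $\xi'(A)$ for each~$A$. We show by induction
on~$\tau$ that $\val{\tau}_\xi$ represents $\lazy{\tau}_{\xi'}$, and
likewise for the iterates. By the inductive hypothesis,
$t\in\val{\sigma\to\tau}_\xi$ iff $t\,u\in\lazy{\tau}_{\xi'}$ for all
$u\in\val{\sigma}_\xi$. Every $u\in\lazy{\sigma}_{\xi'}$ is equivalent
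to $\unf(u)\in\val{\sigma}_\xi$, so the two interpretations of an arrow
coincide. The two interpretations of $\forall i.\tau$ coincide directly
by the inductive hypothesis. If $X$ represents~$X'$, then
$\Phi_{\rho,\xi}(X)$ represents $\Psi_{\rho,\xi'}(X')$, because an
unfolded element of the latter is a constructor applied to unfolded
terms. Finally, $\emptyset$ and $\Tb$ represent themselves, and unions
and intersections preserve representation.
\end{proof}

We say that $\nu$ \emph{closes at}~$\lambda$ if
$\lazy{\nu}^\lambda=\lazy{\nu}$. Lemma~\ref{lem_lazy} has the following
immediate consequence.

\begin{cor}\label{cor_closes}
Let $\lambda$ be a limit ordinal. Then $\nu$ closes at~$\lambda$ iff
every term with a reduct in $\val{\nu}^\varkappa$ for each
$\varkappa<\lambda$ has a reduct in~$\val{\nu}$. In that case all
unfolded reducts of such a term are in~$\val{\nu}$.
\end{cor}

For size-free~$\nu$ we shall interpret all nodes at once. An
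\emph{assignment}~$J$ maps nodes to upsets. We write $J\le J'$ if
$J(\tau)\subseteq J'(\tau)$ at positive nodes and
$J(\tau)\supseteq J'(\tau)$ at negative nodes. A monotone
operator~$\Theta$ on assignments is given by
\begin{gather*}
  \Theta J(\top)=\Tb,\qquad
  \Theta J(\sigma\to\tau)=J(\sigma)\To J(\tau),\\
  \Theta J(\rho)=\{t\mid t\Downarrow c_k\vec u\text{ with }
  u_l\in J(\sigma_k^l)\text{ for all }l\}.
\end{gather*}
Define a valuation~$\xi_\nu$ from the root downwards by
$\xi_\nu(A)=\lazy{\rho}_{\xi_\nu}$, where $\rho$ binds~$A$. Put
$I(\tau)=\lazy{\tau}_{\xi_\nu}$. Then $\Theta I=I$. For a (co)inductive
node~$\rho$ and an upset~$X$, define $I_{\rho,X}$ in the same way,
except that $\rho$ and its variable receive the value~$X$.

\begin{lem}\label{lem_assignment}\leavevmode
\begin{enumerate}
\item $\Theta I_{\rho,X}(\rho)=\Psi_{\rho,\xi_\nu}(X)$, and
  $\Theta I_{\rho,X}$ agrees with $I_{\rho,X}$ at the nodes properly
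  inside~$\rho$.
\item The map $X\mapsto I_{\rho,X}$ is monotone for positive~$\rho$ and
  antitone for negative~$\rho$. It sends $I(\rho)$ to~$I$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point holds because the inner (co)inductive nodes are
interpreted by fixpoints. The second follows from the root downwards,
since a free variable of a node occurs positively in it if its binder
has the same sign, and negatively otherwise.
\end{proof}

\section{Approximation theorem}\label{sec_approx}

Our goal in this section is to show that strict types and compact types
close at~$\omega$. With the lazy interpretation, the strict case takes
one lemma.

\begin{lem}\label{lem_intersection}
Let $\tau$ be strictly positive, and let $\xi$ be the pointwise
intersection of a nonempty family of valuations~$\xi_j$. Then
$\bigcap_j\lazy{\tau}_{\xi_j}=\lazy{\tau}_\xi$.
\end{lem}

\begin{proof}
We use induction on~$\tau$, for all families and size valuations. Only
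$\tau=\rho^s$ needs an argument. The inductive hypothesis and the
determinism of~$\Downarrow$ give
\[
  \bigcap_j\Psi_{\rho,\xi_j}(X_j)=\Psi_{\rho,\xi}\Bigl(\bigcap_jX_j\Bigr).
\]
For coinductive~$\rho$ the claim follows by induction on the size. For
inductive~$\rho$ fix an index~$j_0$. By monotonicity it suffices to show
\[
  \lazy{\rho}^\varkappa_{\xi_{j_0}}\cap\bigcap_j\lazy{\rho}^\infty_{\xi_j}
  \subseteq\lazy{\rho}^\varkappa_\xi .
\]
We use induction on~$\varkappa$. Zero and limits are immediate. At a
successor, unfold each fixpoint once and apply the first display to the
family in which $\xi_{j_0}$ is listed twice.
\end{proof}

We turn to compact types. For $\alpha\in2^\omega$ let $\ul\alpha$ be the
stream $\ul{\alpha(0)}::\ul{\alpha(1)}::\cdots$, where $::$ is infix for
$\mathrm{cons}$. We need a fan functional that converges \emph{only} on
total arguments.

\begin{lem}\label{lem_fan}
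There is a closed term $\fan$ such that, for every term~$g$, the term
$\fan\,g$ has a value iff $g\,\ul\alpha$ has a value for all
$\alpha\in2^\omega$. The value of $\fan\,g$ determines the values of
all~$g\,\ul\alpha$.
\end{lem}

\begin{proof}
List the continuous functions $2^\omega\to\Nbb$ without repetition as
$h_0,h_1,\ldots$. Say that $g$ \emph{computes} $h_i$ if $g\,\ul\alpha$
has value $h_i(\alpha)$ for all~$\alpha$. Let $\#k$ be the index of the
constant function~$k$. Let $i*j$ be the index of the function given by
$0\alpha\mapsto h_i(\alpha)$ and $1\alpha\mapsto h_j(\alpha)$. Choose
$\beta_i\in2^\omega$ with $h_i(\beta_i)\ne h_i(0^\omega)$ whenever $h_i$
is not constant. Define
\begin{align*}
  z&=\Let{i}{f(\lambda a.g(\ul0::a))}\Let{j}{f(\lambda a.g(\ul1::a))}\ul{i*j},\\
  F&=\lambda f.\lambda g.\ \Let{k}{g\,\ul{0^\omega}}
     \Let{l}{g\,(\Let{i}{z}\ul{\beta_i})}r_{k,l},
\end{align*}
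where $r_{k,k}=\ul{\#k}$, and $r_{k,l}=z$ for $k\ne l$. Let
$\fan_n=F^n\bot$ and $\fan=F(F(\cdots))$. The terms $\fan_n$ converge
to~$\fan$ and lie below it. So $\fan\,g$ has value~$i$ iff some
$\fan_n\,g$ does.

Given $g$, let $z_n$ be the instance of~$z$ with $f=\fan_n$. We observe
two things.
\begin{enumerate}
\item[(a)] If $g\,\bot$ has value~$k$, then so does every $g\,u$. Hence
  $g$ computes $h_{\#k}$ and $\fan_{n+1}\,g$ has value~$\#k$.
\item[(b)] If $z_n$ has value~$i$ and $g$ computes~$h_i$, then
  $\fan_{n+1}\,g$ has value~$i$. Indeed, $k=l$ occurs only if $h_i$ is
  constant, and then $i=\#k$.
\end{enumerate}
If $\fan_{n+1}\,g$ has a value, then $z_n$ or $g\,\bot$ has one. By
induction on~$n$, (a) and (b) therefore show that $g$ computes~$h_i$
whenever $\fan_n\,g$ has value~$i$.

Conversely, suppose every $g\,\ul\alpha$ has a value. By continuity and
the compactness of~$2^\omega$, there is~$n$ such that
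$g(\ul{b_1}::\cdots::\ul{b_n}::\bot)$ has a value for all bits
$b_1,\ldots,b_n$. Induction on~$n$, for all~$g$, shows that
$\fan_{n+1}\,g$ has a value. The base case is (a), and the step follows
from (b) and the preceding paragraph.
\end{proof}

Fix a size-free~$\nu$. We approximate all its nodes simultaneously. Let
$J_0$ be the greatest assignment, which is $\Tb$ at positive nodes and
$\emptyset$ at negative nodes. Let $J_{n+1}=\Theta J_n$, and let
$J_\omega$ be the infimum of this decreasing sequence. Thus
$J_\omega(\tau)$ is an intersection at positive nodes and a union at
negative nodes.

\begin{lem}\label{lem_cells}
For $n\in\Nbb$, each $J_n(\tau)$ is a finite disjoint union of
\emph{cells} $\{t\mid b_j\sqsubseteq t\}$ with $b_j$ closed. There is a
closed term~$p$ such that $p\,t$ has value~$j$ if $t$ is in the $j$th
cell, and no value if $t\notin J_n(\tau)$.
\end{lem}

\begin{proof}
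We use induction on~$n$. The set~$\emptyset$ has no cells, and $\Tb$ has
one, with least element~$\bot$. At a (co)inductive node, a cell is given
by a constructor and one cell for each argument. It has a least element
by Lemma~\ref{lem_order}(4). The term~$p$ inspects the constructor and
then finds the cells of the arguments.

Consider $X\To Y$. Let the cells of~$X$ have least elements~$a_i$ and be
recognized by~$p_X$, and let those of~$Y$ have least elements~$b_j$. For
each map~$\varphi$ between the two index sets put
$b_\varphi=\lambda x.\,\Let{i}{p_X\,x}b_{\varphi(i)}$. By
Lemma~\ref{lem_order}(3),
\[
  b_\varphi\sqsubseteq t\quad\text{iff}\quad
  b_{\varphi(i)}\sqsubseteq t\,a_i\text{ for all }i .
\]
Also, $t\in X\To Y$ iff all $t\,a_i$ are in~$Y$. So the $b_\varphi$
define cells which partition $X\To Y$. The term~$p$ finds the cell of
each $t\,a_i$ in turn.
\end{proof}

The terms in this proof need not converge as $n$ grows. We now describe
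the same sets by terms that do converge.

Fix an injective coding $\langle\ldots\rangle$ of tuples by numbers. The
\emph{sections} $\alpha_k$ of $\alpha\in2^\omega$ are given by
$\alpha_k(n)=\alpha(\langle k,n\rangle)$, and they can be prescribed
independently. Take closed terms $\sect_k$ with
$\sect_k\,\ul\alpha\infred\ul{\alpha_k}$, and closed terms
$\mathtt{ch}_m$ such that $\mathtt{ch}_m\,\ul\alpha$ has value
$1+\sum_{n<m-1}\alpha_0(n)$. We define closed terms $\gen_n^\tau$ for
positive nodes and $\code_n^\tau$ for negative nodes. They are $\bot$
for $n=0$. If $\rho$ has $m$ constructors, and the $k$th has $r=r(k)$
arguments, then
\begin{align*}
  \gen_{n+1}^\top&=\lambda a.\bot,\qquad\qquad
  \code_{n+1}^\top=\lambda x.0,\\
  \gen_{n+1}^{\rho}&=\lambda a.\,\Let{k}{\mathtt{ch}_m\,a}
    c_k\,(\gen_n^{\sigma_k^1}(\sect_1a))\ldots(\gen_n^{\sigma_k^r}(\sect_ra)),\\
  \code_{n+1}^{\rho}&=\lambda x.\,\case(x;\{c_k\vec y\To
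    \Let{i_1}{\code_n^{\sigma_k^1}y_1}\cdots\\
  &\hspace{10em}\Let{i_r}{\code_n^{\sigma_k^r}y_r}
    \ul{\langle k,i_1,\ldots,i_r\rangle}\}),\\
  \gen_{n+1}^{\sigma\to\tau}&=\lambda a.\lambda x.\,
    \Let{k}{\code_n^\sigma x}\gen_n^\tau(\sect_k a),\\
  \code_{n+1}^{\sigma\to\tau}&=\lambda f.\,
    \fan\,(\lambda a.\,\code_n^\tau(f(\gen_n^\sigma a))).
\end{align*}
The terms of index~$n$ occur here at positive depth, in contexts that do
not depend on~$n$. So the sequences converge to terms $\gen^\tau$ and
$\code^\tau$ which satisfy the same equations without indices. By
induction, $\gen_n^\tau\sqsubseteq\gen^\tau$ and
$\code_n^\tau\sqsubseteq\code^\tau$.

\begin{lem}\label{lem_gen}\leavevmode
\begin{enumerate}
\item For positive~$\tau$, we have $t\in J_n(\tau)$ iff
  $\gen_n^\tau\,\ul\alpha\sqsubseteq t$ for some $\alpha\in2^\omega$.
\item For negative~$\tau$, we have $t\in J_n(\tau)$ iff $\code_n^\tau\,t$
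  has a value. Terms that give the same value lie in the same cell.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on~$n$. The cases $n=0$ and $\top$ are clear. For
(co)inductive nodes use the inductive hypothesis,
Lemma~\ref{lem_order}(4) and the independence of sections.

Let $\sigma\to\tau$ be positive, and put
$g_\alpha=\gen_{n+1}^{\sigma\to\tau}\,\ul\alpha$. If
$u\notin J_n(\sigma)$, then $g_\alpha u\simeq\bot$. Otherwise
$\code_n^\sigma u$ has a value~$k$, and
$g_\alpha u\simeq\gen_n^\tau\,\ul{\alpha_k}\in J_n(\tau)$. Hence
$g_\alpha$ and all terms above it are in $J_{n+1}(\sigma\to\tau)$.
Conversely, let $t\in J_{n+1}(\sigma\to\tau)$. For each value~$k$ taken
by $\code_n^\sigma$, the arguments that give this value lie in one cell
of~$J_n(\sigma)$. Let $b_k$ be its least element, and choose $\alpha_k$
with $\gen_n^\tau\,\ul{\alpha_k}\sqsubseteq t\,b_k$. For $\alpha$ with
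these sections we have $g_\alpha u\sqsubseteq t\,u$ for every
term~$u$. Thus $g_\alpha\sqsubseteq t$ by Lemma~\ref{lem_order}(3).

Let $\sigma\to\tau$ be negative. By Lemma~\ref{lem_fan} and (2)
for~$\tau$, the term $\code_{n+1}^{\sigma\to\tau}\,t$ has a value iff
$t(\gen_n^\sigma\,\ul\alpha)\in J_n(\tau)$ for all~$\alpha$. By (1)
for~$\sigma$, this means $t\in J_n(\sigma)\To J_n(\tau)$. The value
determines the cell of each $t(\gen_n^\sigma\,\ul\alpha)$. Every
$u\in J_n(\sigma)$ lies above some $\gen_n^\sigma\,\ul\alpha$, so the
value determines the cell of each such~$t\,u$. Hence it determines the
cell of~$t$.
\end{proof}

\begin{lem}\label{lem_limit}
$J_\omega\le\Theta J_\omega$.
\end{lem}

\begin{proof}
The case $\top$ is trivial. At a positive (co)inductive node use the
determinism of~$\Downarrow$. At a negative one use the fact that a
constructor has finitely many arguments. Let $\sigma\to\tau$ be
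positive, $t\in J_\omega(\sigma\to\tau)$ and $u\in J_\omega(\sigma)$.
Then $u\in J_n(\sigma)$ and $t\,u\in J_n(\tau)$ for all large~$n$, so
$t\,u\in J_\omega(\tau)$.

The remaining case is a negative arrow $\sigma\to\tau$. Let
$t\in J_\omega(\sigma)\To J_\omega(\tau)$, and suppose $t$ belongs to no
$J_n(\sigma)\To J_n(\tau)$. By Lemma~\ref{lem_gen} there are
$\alpha^n\in2^\omega$ with
\begin{equation}\label{eq_bad}
  t(\gen_n^\sigma\,\ul{\alpha^n})\notin J_n(\tau)\qquad(n\in\Nbb).
\end{equation}
Some subsequence of the $\alpha^n$ converges, say to~$\alpha$. The term
$\gen^\sigma\,\ul\alpha$ lies above every $\gen_n^\sigma\,\ul\alpha$, so
it is in $J_\omega(\sigma)$. Hence
$t(\gen^\sigma\,\ul\alpha)\in J_k(\tau)$ for some~$k$, which means that
$\code_k^\tau(t(\gen^\sigma\,\ul\alpha))$ has a value. By continuity,
$\code_k^\tau(t(\gen_n^\sigma\,\ul{\alpha^n}))$ has a value for some
$n\ge k$ in the subsequence. Thus
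$t(\gen_n^\sigma\,\ul{\alpha^n})\in J_k(\tau)\subseteq J_n(\tau)$,
contrary to~\eqref{eq_bad}.
\end{proof}

So far $\nu$ has been any size-free type. Compactness is used in the
next lemma.

\begin{lem}\label{lem_coinduction}
If $\nu$ is compact and $J\le\Theta J$, then $J(\nu)\subseteq\lazy{\nu}$.
\end{lem}

\begin{proof}
Let $\xi(A)=J(\rho)$, where $\rho$ binds~$A$. We show by induction on a
subexpression~$\tau$ of~$\nu$ that $J(\tau)\subseteq\lazy{\tau}_\xi$ if
$\tau$ is positive, and $J(\tau)\supseteq\lazy{\tau}_\xi$ if it is
negative. Variables give equality. For $\top$ and arrows use
$J\le\Theta J$ and the inductive hypothesis. For a positive
(co)inductive type~$\rho$ the same two facts give
$J(\rho)\subseteq\Psi_{\rho,\xi}(J(\rho))$. By compactness, $\rho$ is
coinductive or $\Psi_{\rho,\xi}$ is constant. In both cases
$\lazy{\rho}_\xi$ is the greatest fixpoint, so it contains~$J(\rho)$.
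Dually, for negative~$\rho$ we have
$\Psi_{\rho,\xi}(J(\rho))\subseteq J(\rho)$, and $\lazy{\rho}_\xi$ is
the least fixpoint.
\end{proof}

\begin{thm}[Approximation Theorem]\label{thm_approx}
Let $\nu$ be strict or compact. If $t\infred t_n\in\val{\nu}_v^n$ for
every $n\in\Nbb$, then every unfolded reduct of~$t$ belongs to
$\val{\nu}_v^\infty$. In particular,
$t\infred\unf(t)\in\val{\nu}_v^\infty$.
\end{thm}

\begin{proof}
Let $X_\varkappa=\lazy{\nu}_v^\varkappa$. By Corollary~\ref{cor_closes}
we must show $X_\omega\subseteq X_\infty$. If $\nu$ is strict, then
Lemma~\ref{lem_intersection} gives
$\Psi_\nu(X_\omega)=\bigcap_n\Psi_\nu(X_n)=X_\omega$.

Let $\nu$ be compact, and put $I_n=I_{\nu,X_n}$. By
Lemma~\ref{lem_assignment}, $I_{n+1}\le I_n$, and $\Theta I_n$ agrees
with $I_{n+1}$ at the root and with $I_n$ elsewhere. So
$I_{n+1}\le\Theta I_n$, and $I_n\le J_n$ follows by induction. At the
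root this gives $X_\omega\subseteq J_\omega(\nu)$. By
Lemmas~\ref{lem_limit} and~\ref{lem_coinduction},
$J_\omega(\nu)\subseteq X_\infty$.
\end{proof}

\section{The converse}\label{sec_converse}

This section shows that the hypothesis of Theorem~\ref{thm_approx} is
necessary. Irrelevant parts of a type, such as a constructor with an
empty argument type, have to be removed first.

\begin{defi}
A size-free $\nu$ is \emph{reduced} if $I(\tau)\ne\emptyset$ for every
node~$\tau$, and no arrow has codomain~$\top$.
\end{defi}

For example, a size-free type without~$\top$ is reduced as soon as its
(co)inductive nodes are inhabited. The next lemma is proved in
Appendix~\ref{app_reduction}.

\begin{lem}\label{lem_reduction}
For size-free~$\nu$ it is decidable whether $\lazy{\nu}=\emptyset$. If
so, then $\lazy{\nu}^1=\emptyset$. If not, one can compute a
reduced~$\nu'$ with $\lazy{\nu'}^\omega=\lazy{\nu}^\omega$ and
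$\lazy{\nu'}=\lazy{\nu}$.
\end{lem}

Fix a reduced~$\nu$, and let $X_\varkappa=\lazy{\nu}^\varkappa$. The
\emph{tests} for a set~$X$ form the upset
\[
  X^*=\{g\mid g\,x\text{ halts for all }x\in X\}.
\]
For each node choose $d_\tau\in I(\tau)$. For $\tau\ne\top$ we define a
test $\ev_\tau\in I(\tau)^*$ such that $\ev_\tau\bot$ does not halt:
\[
  \ev_\rho=\lambda x.\,\case(x;\{c_k\vec y\To0\mid k=1,\ldots,m\}),
  \qquad \ev_{\sigma\to\tau}=\lambda f.\,\ev_\tau(f\,d_\sigma).
\]
The recursion terminates, since each chain of right edges ends in a
(co)inductive node.

We transport elements and tests backwards along edges. For an edge~$e$
from~$\tau$ to~$\tau'$ we define a term $P_e$, which builds elements
of~$\tau$, and a term $T_e$, which builds tests for~$\tau$.
\begin{itemize}
\item If $e$ leads to the $l$th argument type of
  $c(\sigma^1,\ldots,\sigma^r)$, then
  \begin{align*}
    P_e&=\lambda x.\,c\,d_{\sigma^1}\ldots d_{\sigma^{l-1}}\,x\,
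      d_{\sigma^{l+1}}\ldots d_{\sigma^r},\\
    T_e&=\lambda g.\lambda x.\,\case(x;\{c\vec y\To g\,y_l,\
      c'\vec y\To0\text{ for the other constructors }c'\text{ of }\tau\}).
  \end{align*}
\item If $e$ is the right edge of $\sigma\to\tau'$, then
  $P_e=\lambda x.\lambda y.x$ and $T_e=\lambda g.\lambda f.\,g(f\,d_\sigma)$.
\item If $e$ is the left edge of $\tau'\to\sigma$, then
  $P_e=\lambda g.\lambda y.(g\,y;d_\sigma)$ and
  $T_e=\lambda x.\lambda f.\,\ev_\sigma(f\,x)$.
\end{itemize}
A left edge exchanges elements and tests, so we sort them by sign. For a
node~$\tau$ and an edge~$e$ leaving it, we use the following notation.
\[
\begin{array}{l|ccccc}
  & J^+(\tau)&J^-(\tau)&e^+&e^-&[a,b]_\tau\\ \hline
  \tau\text{ positive}&J(\tau)&J(\tau)^*&P_e&T_e&b\,a\\
  \tau\text{ negative}&J(\tau)^*&J(\tau)&T_e&P_e&a\,b
\end{array}
\]
For a path $\pi=e_1\ldots e_n$ put
$\pi^\pm=\lambda x.\,e_1^\pm(\ldots(e_n^\pm x))$.

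\begin{lem}\label{lem_paths}
Let $\pi$ be a nonempty path from $\tau$ to~$\tau'$.
\begin{enumerate}
\item For all terms $a,b$, the term $[\pi^+a,\pi^-b]_\tau$ halts iff
  $[a,b]_{\tau'}$ halts.
\item Suppose $J$ and $\Theta J$ agree at the intermediate nodes
  of~$\pi$. If $I\le J$, then $\pi^+$ maps $J^+(\tau')$ into
  $(\Theta J)^+(\tau)$. If $J\le I$, then $\pi^-$ maps $J^-(\tau')$ into
  $(\Theta J)^-(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat one edge. For a left edge,
$T_e\,x\,(P_e\,g)\simeq\ev_\sigma(g\,x;d_\sigma)$, and this halts iff
$g\,x$ does. For any other edge, $T_e\,g\,(P_e\,x)\simeq g\,x$. This
proves~(1).

By inspection, (2) holds as soon as the auxiliary terms displayed in the
definition of~$e^\pm$ satisfy $d_\sigma\in J(\sigma)$ and
$\ev_\sigma\in J(\sigma)^*$. In~$e^+$, a term $d_\sigma$ is displayed
only for positive~$\sigma$, and $\ev_\sigma$ only for
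negative~$\sigma$. So $I\le J$ suffices. In~$e^-$ the signs are
reversed.
\end{proof}

A type that is not compact has elements which a single test inspects to
arbitrarily large depths.

\begin{lem}\label{lem_noncompact}
Suppose $\nu$ is not compact. There are terms $u_n\in X_\infty$ and a
context $G(h_0,h_1,\ldots)$ such that for all terms~$h_n$:
\begin{enumerate}
\item if every $h_n$ halts, then $G(\vec h)\in X_\infty^*$;
\item if $G(\vec h)\,u_n$ halts, then $h_n$ halts.
\end{enumerate}
\end{lem}

\begin{proof}
Take a recursive node~$\rho$ that is positive and inductive, or negative
and coinductive. Let $\pi$ be the branch of the syntax tree from the
root to~$\rho$, and $\delta$ a branch from~$\rho$ to an occurrence of
its variable. Thus $\delta$ is a cycle. Let $a=d_\rho$ if $\rho$ is
positive, and $a=\ev_\rho$ otherwise. Then $a\in I^+(\rho)$, and
$[a,\bot]_\rho$ does not halt. Define
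\[
  u_n=\pi^+((\delta^+)^na),\qquad b_n=(h_n;\delta^-b_{n+1}),\qquad
  G(\vec h)=\pi^-b_0 .
\]
Lemma~\ref{lem_paths}(2) with $J=I$ gives $u_n\in X_\infty$.

(1) Let $Y_\varkappa=\lazy{\rho}^\varkappa_{\xi_\nu}$ and
$D_\varkappa=I_{\rho,Y_\varkappa}^-(\rho)$. Thus $D_\varkappa$ is
$Y_\varkappa^*$ for inductive~$\rho$ and $Y_\varkappa$ for
coinductive~$\rho$. In both cases $D_0=\Tb$, the sets $D_\varkappa$ are
intersections at limits, and $I_{\rho,Y_\varkappa}\le I$. By
Lemmas~\ref{lem_assignment} and~\ref{lem_paths}, $\delta^-$ maps
$D_\varkappa$ into $D_{\varkappa+1}$. If all $h_n$ halt, then
$b_n\simeq\delta^-b_{n+1}$, so by induction on~$\varkappa$ all $b_n$ are
in~$D_\varkappa$. Hence $b_0\in I^-(\rho)$, and
$G(\vec h)\in X_\infty^*$.

(2) If $h_n$ does not halt, then $b_0\sqsubseteq(\delta^-)^n\bot$. Were
$G(\vec h)\,u_n$ to halt, Lemma~\ref{lem_paths}(1) would show that
$[a,\bot]_\rho$ halts.
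\end{proof}

A type that is not strict has elements which can call the test that is
applied to them.

\begin{lem}\label{lem_nonstrict}
Suppose $\nu$ is not strict. There are terms $L,M,N$ such that:
\begin{enumerate}
\item for each~$\varkappa$, $M$ maps $X_\varkappa^{**}$ into
  $X_{\varkappa+1}$, and $N$ maps $X_\varkappa$ into $X_{\varkappa+1}$;
\item $L$ maps $X_\infty^*$ into itself, and $L\,g\,(N\,x)$ halts iff
  $g\,x$ halts;
\item for each $g$ there is a term~$g'$ which halts on the same
  arguments as~$g$, such that for all~$H$ the term $L\,g\,(M\,H)$ halts
  iff $H\,g'$ halts.
\end{enumerate}
\end{lem}

\begin{proof}
Descend from the root through argument types and codomains that are not
strictly positive, until an arrow with a non-closed domain~$\sigma$ is
reached. Let $\gamma_1$ be this branch followed by the left edge to the
negative node~$\sigma$. No node of~$\gamma_1$ except the root is
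closed. From $\sigma$ descend to a free variable, that is, to a binder
on~$\gamma_1$. If this binder is not the root, descend from it to one of
its free variables, which is bound higher up, and repeat. We obtain a
path~$\gamma_2$ from~$\sigma$ to the root. The cycle
$\gamma=\gamma_1\gamma_2$ has the root only at its ends. Put
\[
  L=\gamma^-,\qquad N=\gamma^+,\qquad
  M=\lambda H.\,\gamma_1^+(\lambda y.\,H(\lambda x.\,\gamma_2^+x\,y)).
\]
Point (2) follows from Lemma~\ref{lem_paths} with $J=I$. For (1) apply
that lemma with $J=I_{\nu,X_\varkappa}\ge I$, using
Lemma~\ref{lem_assignment}. This settles the claim about~$N$, and shows
that $\gamma_2^+$ maps $X_\varkappa$ into $J(\sigma)^*$. Hence
$\lambda x.\,\gamma_2^+x\,y\in X_\varkappa^*$ for $y\in J(\sigma)$. For
$H\in X_\varkappa^{**}$ the argument of~$\gamma_1^+$ is therefore in
$J(\sigma)^*$, and so $M\,H\in\Theta J(\nu)=X_{\varkappa+1}$. For (3)
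take $g'=\lambda x.\,\gamma_2^+x\,(\gamma_2^-g)$, and apply
Lemma~\ref{lem_paths}(1) to $\gamma_1$ and to~$\gamma_2$.
\end{proof}

\begin{thm}\label{thm_converse}
A reduced type has the approximation property iff it is strict or
compact.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{thm_approx}. Suppose $\nu$ is neither
strict nor compact. By Corollary~\ref{cor_closes} we need a term in
$X_\omega\setminus X_\infty$. We use the terms from the last two lemmas.

Write $x\both y$ for $M(\lambda f.(f\,x;f\,y))$. If $x,y\in X_\varkappa$,
then $x\both y\in X_{\varkappa+1}\subseteq X_\varkappa$. Moreover,
$L\,g\,(x\both y)$ halts iff both $g\,x$ and $g\,y$ halt. Define
\[
  W_n(h)=u_n\both N^n(h;d_\nu),\qquad
  g=\lambda x.\,L\,G(\vec h)\,x,\quad\text{where }
  h_n=(L^{n+1}\ev_\nu)\,x .
\]
For $x\in X_\infty$ all $h_n$ halt, so $L\,G(\vec h)\in X_\infty^*$ and
$g\,x$ halts. Thus $g\in X_\infty^*$. We claim that for every term~$h$:
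\begin{enumerate}
\item[(a)] $W_n(h)\in X_n$;
\item[(b)] if $h$ halts, then $W_n(h)\in X_\infty$;
\item[(c)] if $g\,W_n(h)$ halts, then $h$ halts.
\end{enumerate}
Points (a) and (b) follow from Lemma~\ref{lem_nonstrict}(1). For (c) put
$x=W_n(h)$. If $g\,x$ halts, then $G(\vec h)\,u_n$ halts, and hence so
does $h_n=L\,(L^n\ev_\nu)\,x$. Therefore
$(L^n\ev_\nu)(N^n(h;d_\nu))$ halts. By Lemma~\ref{lem_nonstrict}(2) so
does $\ev_\nu(h;d_\nu)$, which forces $h$ to halt.

Now define infinite terms by
\[
  H_n=f\,W_n(H_{n+1}),\qquad H=\lambda f.H_0 .
\]
Let $f\in X_n^*$. Then $H_n$ halts by~(a). By (b) and
$X_\infty\subseteq X_n$, so do $H_{n-1},\ldots,H_0$ in turn. Thus
$H\in X_n^{**}$ for every~$n$, and $M\,H\in X_\omega$.

Suppose $M\,H\in X_\infty$. Then $L\,g\,(M\,H)$ halts. Hence $H_0[g'/f]$
halts, with $g'$ as in Lemma~\ref{lem_nonstrict}(3). By continuity, for
some~$n$ the term
\[
  g'\,W_0(g'\,W_1(\cdots g'\,W_n(\bot)\cdots))
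\]
halts. Since $g'$ and $g$ halt on the same arguments, $n+1$ applications
of~(c) show that $\bot$ halts. This is a contradiction.
\end{proof}

\begin{cor}\label{cor_decidable}
It is decidable whether a closed size-free coinductive type has the
approximation property.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem_reduction} and Corollary~\ref{cor_closes}. An empty
type has the property. For any other type, test whether its reduced form
is strict or compact.
\end{proof}

\begin{rem}
The counterexample can be made finite and closed. By
Lemma~\ref{lem_empty}, applied from the root downwards, the
terms~$d_\tau$ may be chosen finite and closed. Then so are $M$, $N$ and
the terms $\pi^+,\delta^+,a$ from the proof of
Lemma~\ref{lem_noncompact}. The term $H$ is a reduct of
\[
  H'=\lambda f.\ \Ys\bigl(\lambda r\,x\,p.\
  f\,(\pi^+x\both p\,(r\,(\delta^+x)\,(\lambda y.N(p\,y));d_\nu))\bigr)\
  a\ (\lambda y.y),
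\]
so $M\,H'\in X_\omega\setminus X_\infty$.
\end{rem}

\section{Transfinite approximation}\label{sec_ordinal}

When finite sizes do not suffice, Corollary~\ref{cor_closes} still gives
an approximation theorem at any limit ordinal where the type closes. We
now find the least such ordinal for $\Cont(\Nat)$.

Let $\Baire=\Nbb^\Nbb$. Consider a formula $\varphi(x,P)$ of
second-order arithmetic, with variables over $\Nbb$ and~$\Baire$ and
parameters from~$\Baire$, in which an extra predicate~$P$ on~$\Baire$
occurs only positively. It defines a monotone operator
$\Delta(P)=\{x\in\Baire\mid\varphi(x,P)\}$. Write $\Delta^\varkappa$ for
its iterates starting from~$\Baire$, and say that $\Delta$ closes
at~$\lambda$ if $\Delta^\lambda=\Delta^\infty$. The ordinal~$\kR$ is the
least one at which all these operators close. Taking complements gives
the usual definition by least fixpoints~\cite{Moschovakis1974}. It is
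the least ordinal~$\kappa$ such that $L_\kappa(\mathbb R)$ is
admissible~\cite{BGM1971}, and in particular a limit ordinal
above~$\omega_1$.

For $R\subseteq\Baire\times\Baire$ let
\[
  \Gamma_R(Z)=\{z\mid\text{for each $a$ with $zRa$ there is $b\in Z$ with $aRb$}\}.
\]
The usual evaluation game reduces all positive operators to these. We
include the argument because we need to keep track of the stages.

\begin{lem}\label{lem_game}
For each $\Delta$ as above there is a topologically closed~$R$ such that
$\Delta$ closes at every ordinal at which $\Gamma_R$ closes.
\end{lem}

\begin{proof}
Write $\varphi$ using $\land,\lor,\forall,\exists$, atoms $P(y)$ with
$y$ a variable, and literals without~$P$. A \emph{position}
$(\psi,\eta,p)$ consists of a formula~$\psi$, which is $P(x)$ or a
subformula of~$\varphi$, a valuation~$\eta$ of $x$ and the other
variables of~$\varphi$, and the player $p\in\{\forall,\exists\}$ who is
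to move. The space of positions is homeomorphic to~$\Baire$.

Player~$\forall$ owns conjunctions and universal formulas, and
$\exists$ owns all others. Every move hands over the turn. A player who
does not own~$\psi$ can only pass. The owner of a compound formula
selects an immediate subformula and, for a quantifier, a value of its
variable. At $P(y)$ the owner moves to~$\varphi$ and gives $x$ the value
of~$y$. At a literal the owner passes if it is true, and has no move if
it is false. The relation~$R$ of legal moves is closed.

If $\psi$ is true under~$\eta$ with $P=\Delta^\varkappa$, then
$(\psi,\eta,\forall)\in\Gamma_R^\varkappa$. This follows by induction
on~$\varkappa$. Indeed, truth with $P=\Delta^{\varkappa+1}$ survives any
move of~$\forall$, after which $\exists$ can move to a formula that is
true with $P=\Delta^\varkappa$. At limits use positivity.

Let $Q=\{\eta(x)\mid(\varphi,\eta,\forall)\in\Gamma_R^\infty\}$. Suppose
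that $(\psi,\eta,\forall)\in\Gamma_R^\infty$, or that
$(\psi,\eta,\exists)$ has a move into~$\Gamma_R^\infty$. Induction
on~$\psi$ shows that $\psi$ is then true under~$\eta$ with $P=Q$. Hence
$Q\subseteq\Delta(Q)$, and so $Q\subseteq\Delta^\infty$.

Finally, let $\Gamma_R$ close at~$\lambda$, and let
$\eta(x)\in\Delta^\lambda$. Then
$(P(x),\eta,\forall)\in\Gamma_R^\lambda=\Gamma_R^\infty$, so
$\eta(x)\in Q\subseteq\Delta^\infty$.
\end{proof}

\begin{lem}\label{lem_coding}
Let $R$ be topologically closed, and let
$X_\varkappa=\lazy{\Cont(\Nat)}^\varkappa$. There are terms~$w_z$ for
$z\in\Baire$ such that:
\begin{enumerate}
\item if $z\in\Gamma_R^\varkappa$, then $w_z\in X_\varkappa$;
\item if $w_z\in X_\infty$, then $z\in\Gamma_R^\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We use terms in two roles, as \emph{objects} and as
\emph{continuations}. A term in one role is applied to terms in the
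other. For objects, abstraction and application mean
\[
  \Lambda y.r=c(\lambda y.r),\qquad x\cdot y=\case(x;\{c\,f\To f\,y\}).
\]
For continuations they are ordinary abstraction and application. Every
term defined below has one version for each role. For a set~$X$ of terms
in one role, let $X^\dagger$ consist of the terms~$y$ in the other role
such that $y\cdot x$ has a value for all $x\in X$. It contains the
constants $K_n=\Lambda y.\ul n$. Since $\lazy{\Nat}$ is the set of terms
with a value, $X_{\varkappa+1}=X_\varkappa^{\dagger\dagger}$.

Let $p,q$ range over finite and infinite sequences of numbers, and write
$p|k$ for the prefix of length~$k$. Let $V(p,q)$ be the supremum of the
finite $k\le|p|,|q|$ such that $k=0$ or some pair in~$R$ extends
$(p|k,q|k)$. Since $R$ is closed, $zRa$ iff $V(z,a)=\omega$. Enumerate
the finite sequences as $s_0,s_1,\ldots$ with $|s_k|\le k$.

We define $w_p=\Lambda y.r$, where $r$ is the nest of let-expressions
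that behaves as follows. It first evaluates $y\cdot K_0$. If the value
is $n+1$, it returns $p(n)+1$ when $n<|p|$, and $0$ otherwise. If the
value is~$0$, it runs rounds $k=0,1,\ldots$. Round~$k$ makes the
following checks in order, and returns~$k$ as soon as one fails.
\begin{enumerate}
\item[(i)] $k<|p|$.
\item[(ii)] The value of $y\cdot K_{k+1}$ is nonzero. Call it $a(k)+1$.
\item[(iii)] $V(p,a|(k+1))=k+1$.
\item[(iv)] The value of $y\cdot w_{s_k}$ is $V(a|k,s_k)$.
\end{enumerate}
If a call to~$y$ has no value, then $r$ has none. The definition of
$w_p$ refers only to terms $w_s$ with $|s|<|p|$, so it is
well-founded. The terms $w_{z|k}$ converge to~$w_z$, since they differ
from it only in the branches for $n\ge k$ and in the rounds from $k$ on.

Call the terms $K_n$ and $w_s$, for finite~$s$, \emph{probes}. Say that
$y$ \emph{imitates} $a\in\Baire$ if the terms $y\cdot K_0$,
$y\cdot K_{n+1}$ and $y\cdot w_s$ have values $0$, $a(n)+1$ and
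$V(a,s)$, for all $n$ and all finite~$s$. We need four facts, each valid
in both roles.

(a) \emph{The term $w_a$ imitates~$a$.} By definition, $w_p\cdot K_0$
has value~$0$, and $w_p\cdot K_{n+1}$ has value $p(n)+1$ or~$0$
according as $n<|p|$ or not. We show that $w_p\cdot w_q$ has value
$V(p,q)$ when $\min(|p|,|q|)$ is finite, by induction on this
number. Check~(ii) reads off~$q$. Check~(iv) is reached only for
$k<\min(|p|,|q|)$, and then it succeeds by the inductive hypothesis. So
the result is the first~$k$ at which (i), (ii) or (iii) fails, which
is~$V(p,q)$.

(b) \emph{If $y$ imitates~$a$ and $aRb$, then $y\cdot w_b$ has no
value.} The terms $y\cdot w_{b|k}$ converge to $y\cdot w_b$ and have the
distinct values $V(a,b|k)=k$. The claim follows by continuity.

(c) \emph{If $y$ has a value on every probe and $w_z\cdot y$ has no
value, then $y$ imitates some $a$ with $zRa$.} Indeed, every check in
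every round must succeed.

(d) \emph{The object probes are in~$X_\infty$, and the continuation
probes are in~$X_\infty^\dagger$.} Each of these two sets is obtained
from the other by~$\dagger$. Both contain the constants. The term
$w_s\cdot y$ makes finitely many calls to~$y$, on constants and on
terms~$w_{s'}$ with $|s'|<|s|$. So the claim follows by induction
on~$|s|$.

We prove (1), for the objects~$w_z$, by induction on~$\varkappa$. Zero
and limits are clear. Let $z\in\Gamma_R^{\varkappa+1}$ and
$y\in X_\varkappa^\dagger$, and suppose $w_z\cdot y$ has no value. By
(d) and (c), $y$ imitates some $a$ with $zRa$. Take
$b\in\Gamma_R^\varkappa$ with $aRb$. Then $w_b\in X_\varkappa$, so
$y\cdot w_b$ has a value, contrary to~(b).

For (2), let $Z$ be the set of sequences imitated by elements
of~$X_\infty$. By (a) it suffices to show $Z\subseteq\Gamma_R(Z)$. Let
$x\in X_\infty$ imitate~$z$, and let $zRa$. By (b), $x\cdot w_a$ has no
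value, so the continuation $w_a$ is not in~$X_\infty^\dagger$. Hence
$w_a\cdot x'$ has no value for some $x'\in X_\infty$. By (d) and (c),
$x'$ imitates some $b$ with $aRb$. Then $b\in Z$, as required.
\end{proof}

\begin{thm}\label{thm_ordinal}
Suppose the argument types of~$\nu$ are built with arrows from $\Bool$,
$\Nat$ and the recursion variable. If a term has a reduct in
$\val{\nu}^\varkappa$ for every $\varkappa<\kR$, then all its unfolded
reducts are in~$\val{\nu}$.

The bound is exact for $\nu=\Cont(\Nat)$: for each $\lambda<\kR$ some
element of $\val{\nu}^\lambda$ has no reduct in~$\val{\nu}$.
\end{thm}

\begin{proof}
With de Bruijn indices, terms are labelled trees over a countable
alphabet, and so are coded by elements of~$\Baire$. Application,
$\Downarrow$ and having a value are definable in second-order
arithmetic. Thus $\Psi_\nu$ is given by a positive formula, and $\nu$
closes at~$\kR$. Corollary~\ref{cor_closes} gives the first claim.

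Suppose $\Cont(\Nat)$ closes at~$\lambda$. By Lemma~\ref{lem_coding}, so
does $\Gamma_R$ for every closed~$R$. By Lemma~\ref{lem_game},
$\lambda\ge\kR$. Hence for $\lambda<\kR$ there is
$t\in\lazy{\nu}^\lambda\setminus\lazy{\nu}$. By Lemma~\ref{lem_lazy},
the term $\unf(t)$ is as required.
\end{proof}

\section{Conclusions}

The approximation property has two sources. A strict type preserves
intersections. For a compact type, a total function with discrete
results needs only a finite approximation of its argument. Among reduced
types there is no third source, and for $\Cont(\Nat)$ the number of
approximations needed is as large as positive induction over the reals
permits.

Some questions remain open. Our converse does not cover types with size
annotations. We do not know whether a size-free type can have a closure
ordinal strictly between $\omega$ and~$\kR$. Finally,
Lemma~\ref{lem_limit} uses non-computable streams as arguments, so our
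proof for compact types does not apply to models that contain only
finite terms.

\begin{thebibliography}{99}

\bibitem{Abel2003}
A.~Abel. Termination and productivity checking with continuous types. In
\emph{TLCA 2003}, LNCS 2701. Springer, 2003.

\bibitem{Abel2008}
A.~Abel. Semi-continuous sized types and termination. \emph{Logical
Methods in Computer Science}, 4(2:3), 2008.

\bibitem{BGM1971}
K.~J. Barwise, R.~O. Gandy and Y.~N. Moschovakis. The next admissible
set. \emph{Journal of Symbolic Logic}, 36:108--120, 1971.

\bibitem{Berger1990}
U.~Berger. \emph{Totale Objekte und Mengen in der Bereichstheorie}. PhD
thesis, Ludwig-Maximilians-Universit\"at M\"unchen, 1990.

\bibitem{Czajka2020}
{\L}.~Czajka. An operational interpretation of coinductive types.
\emph{Logical Methods in Computer Science}, 16(1:11), 2020.
arXiv:1808.05059.

\bibitem{Escardo2004}
M.~Escard\'o. Synthetic topology of data types and classical spaces.
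\emph{Electronic Notes in Theoretical Computer Science}, 87, 2004.

\bibitem{Escardo2008}
M.~Escard\'o. Exhaustible sets in higher-type computation. \emph{Logical
Methods in Computer Science}, 4(3:3), 2008.

\bibitem{Girard2001}
J.-Y. Girard. Locus solum. \emph{Mathematical Structures in Computer
Science}, 11(3), 2001.

\bibitem{KetemaSimonsen2009}
J.~Ketema and J.~G. Simonsen. Infinitary combinatory reduction systems:
confluence. \emph{Logical Methods in Computer Science}, 5(4), 2009.

\bibitem{Klop1980}
J.~W. Klop. \emph{Combinatory Reduction Systems}. Mathematical Centre
Tracts 127, Amsterdam, 1980.

\bibitem{KristiansenNormann1997}
L.~Kristiansen and D.~Normann. Total objects in inductively defined
types. \emph{Archive for Mathematical Logic}, 36:405--436, 1997.

\bibitem{MasonTalcott1991}
I.~Mason and C.~Talcott. Equivalence in functional languages with
effects. \emph{Journal of Functional Programming}, 1(3), 1991.

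\bibitem{Milner1977}
R.~Milner. Fully abstract models of typed $\lambda$-calculi.
\emph{Theoretical Computer Science}, 4(1), 1977.

\bibitem{Moschovakis1974}
Y.~N. Moschovakis. \emph{Elementary Induction on Abstract Structures}.
North-Holland, 1974.

\bibitem{Normann1981}
D.~Normann. Countable functionals and the projective hierarchy.
\emph{Journal of Symbolic Logic}, 46(2), 1981.

\bibitem{Normann2006}
D.~Normann. On sequential functionals of type 3. \emph{Mathematical
Structures in Computer Science}, 16(2), 2006.

\bibitem{RibaDonadille2026}
C.~Riba and A.~Donadille. A complete finitary refinement type system for
Scott-open properties. arXiv:2601.23082, 2026.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec_converse}}\label{app_reduction}

We prove Lemma~\ref{lem_reduction}. All types in this appendix are
size-free.

Given truth values for the type variables, we give truth values to
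types. The type~$\top$ is true, and an arrow is read as implication. The
\emph{body} of a (co)inductive type is true if some constructor has only
true argument types. An inductive type is true if its body is true when
its variable is false. A coinductive type is true if its body is true
when its variable is true. A valuation~$\xi$ \emph{matches} the truth
values if $\xi(A)\ne\emptyset$ exactly for the true variables~$A$.

\begin{lem}\label{lem_empty}
If $\tau$ is false, then $\lazy{\tau}_\xi=\emptyset$ for every
matching~$\xi$. If $\tau$ is true, then there is a finite term~$d$, with
at most one free variable~$x_A$ for each true free variable~$A$
of~$\tau$, such that $d[\vec u/\vec x]\in\lazy{\tau}_\xi$ for every
matching~$\xi$ and all $u_A\in\xi(A)$.
\end{lem}

\begin{proof}
We use induction on~$\tau$. Variables and $\top$ are clear. An arrow
with a false domain contains every term. An arrow with a true codomain
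contains a constant function. Any other arrow is empty.

For a false inductive type we have $\Psi_\rho(\emptyset)=\emptyset$. For
a true one, the inductive hypothesis gives a term $c_k\vec d$ whose
instances are in $\Psi_\rho(\emptyset)$. For a false coinductive type we
have $\Psi_\rho(\Tb)=\emptyset$. For a true one take
$d=\Ys(\lambda x_A.\,c_k\vec d)$, with $\vec d$ from the inductive
hypothesis. If an instance of~$d$ is in an upset~$X$, then it is in
$\Psi_\rho(X)$. So it belongs to every iterate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_reduction}]
The claims about empty types follow from Lemma~\ref{lem_empty} and its
proof. Assume $\lazy{\nu}\ne\emptyset$.

An upset is \emph{proper} if it is neither $\emptyset$ nor~$\Tb$, and a
valuation is proper if all its values are. Call a subexpression
\emph{empty}, or \emph{full}, if it denotes $\emptyset$, or~$\Tb$, under
proper valuations. These properties are decidable and do not depend on
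the proper valuation chosen. For emptiness this is
Lemma~\ref{lem_empty}. For fullness, note that an upset is~$\Tb$ iff it
contains~$\bot$. So variables and (co)inductive types are not full, and
an arrow is full iff its domain is empty or its codomain is full.

Call a subexpression~$\theta$ \emph{redundant} if it is a full arrow or
an empty argument type, and no (co)inductive type properly containing it
is empty. An outermost empty subexpression is either an argument type or
a component of a nonempty arrow, and such an arrow must be full. So if
nothing is redundant, then no subexpression is empty and no arrow is
full. Then $\xi_\nu$ is proper, by induction from the root, and $\nu$ is
reduced.

Otherwise choose a redundant~$\theta$. If it is full, replace it
by~$\top$. If it is empty, delete its constructor; some other
constructor remains. This gives a shorter type~$\nu'$. It suffices to
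show that this step preserves the iterates at $\omega$ and~$\infty$.

Let $\rho_0=\nu,\rho_1,\ldots,\rho_m$ be the (co)inductive types that
properly contain~$\theta$, from the outside in. Let $A_j$ be their
variables and $\rho_j'$ their modified versions. Call $j$ \emph{growing}
if $\theta$ is full and has the sign of~$\rho_j$, or if $\theta$ is
empty and has the opposite sign. Otherwise call $j$ \emph{shrinking}. By
monotonicity, $\lazy{\rho_j}_\xi\subseteq\lazy{\rho_j'}_\xi$ for
growing~$j$ and every~$\xi$.

An upset is \emph{good} for a growing~$j$ if it is not~$\emptyset$, and
good for a shrinking~$j$ if it is not~$\Tb$. A valuation~$\xi$ of
$A_0,\ldots,A_m$ is good if each $\xi(A_j)$ is good for~$j$. It then
arises from a proper valuation by enlarging values at growing indices
and reducing values at shrinking ones. By monotonicity, under a good
valuation $\theta$ still denotes $\Tb$ or~$\emptyset$ respectively, and
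$\rho_j$ still denotes a nonempty set for growing~$j$. No (co)inductive
type contains~$\bot$. Hence both $\lazy{\rho_j}_\xi$ and
$\lazy{\rho_j'}_\xi$ are good for~$j$ whenever $\xi$ is good.

We show for $j=m,\ldots,0$ and all good~$\xi$ that $\Psi_{\rho_j,\xi}$
and $\Psi_{\rho_j',\xi}$ agree on the sets that are good for~$j$, and
that $\lazy{\rho_j}_\xi=\lazy{\rho_j'}_\xi$. The first claim follows
from the value of~$\theta$ if $j=m$, and from the second claim for $j+1$
otherwise. It implies that each of $\lazy{\rho_j}_\xi$ and
$\lazy{\rho_j'}_\xi$ is a fixpoint of both operators. As they are both
least or both greatest fixpoints, they coincide.

In particular, $\lazy{\nu'}=\lazy{\nu}\ne\emptyset$. So all iterates of
$\nu$ and $\nu'$ after the zeroth are proper, and $\Psi_\nu$ and
$\Psi_{\nu'}$ agree on them. Therefore
\[
  \lazy{\nu}^{n+1}=\Psi_{\nu'}^n(\lazy{\nu}^1)\subseteq\lazy{\nu'}^n,
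\]
and symmetrically with $\nu$ and $\nu'$ exchanged. This gives
$\lazy{\nu}^\omega=\lazy{\nu'}^\omega$.
\end{proof}

\end{document}
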